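\documentclass{article}
\usepackage{amsmath,amssymb}
\begin{document}

\title{MASS-INDEPENDENT IMPRINTS OF GRAVITATION}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Gerlach's vector field of ``Planckian power'' and ``r.m.s. thermal fluctuation'' spectra is independent of the particle mass in flat spacetime. We determine what becomes of this property when gravitation is present. For conformal disturbances of a two-dimensional Rindler sector it survives if and only if the disturbance is self-similar. The imprint on one plane wave of unknown mass then determines the disturbance completely. For unrestricted disturbances no smooth carrier has the property. In any dimension and on any globally hyperbolic background, a twice differentiable reading of outgoing Klein-Gordon waves which agrees for two different masses in all weak localized fields does not respond to these fields at all.
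\end{abstract}

Can a quantum mechanical probe respond to a gravitational field without revealing its own mass? Gerlach [1,2] proposed that it can. He asked for a ``carrier'' of the imprints of gravitation which resides in the evolving wave function, is independent of the particle mass, and is Poincar\'e invariant when gravitation is absent. His candidate is the Stokes vector which correlates the amplitudes of a Klein-Gordon wave in two oppositely accelerating frames. A disturbance in one frame acts like an object in one arm of an interferometer [3], and it is to be recognized by the way it alters this vector. The mass independence, however, was verified in [1,2] only for flat spacetime, where there is no imprint to carry.

The tension between quantum mechanics and the universality of free fall has a long history [4]. Mass dependence has been established for particular quantities, among them the Fisher information of position measurements, arrival times, and wave packet trajectories [5]. This leaves open whether a better chosen quantity would succeed. The closest general statement known to us is Fewster's classification of the symmetries of several free scalar fields, which never mix different masses [6]. It concerns linear maps which intertwine the evolution of all states in all spacetimes. A carrier is much less constrained, since it may be nonlinear, may use one special state, and may be meant for weak fields only.

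Our probe obeys the minimally coupled Klein-Gordon equation
\begin{equation}
g^{\alpha\beta}\nabla_\alpha\nabla_\beta\psi-m^2\psi=0 . \label{kg}
\end{equation}
From this equation we shall obtain, without approximation, the following three results:

1. Gerlach's vector fields, taken over all plane waves, determine a conformal disturbance of a Rindler sector. They are independent of the mass \emph{if and only if} this disturbance is self-similar.

2. In the self-similar case, which comprises an infinite-dimensional family of curved spacetimes, the imprint on \emph{one} plane wave of \emph{unknown} mass determines the metric.

3. If the metric may vary freely in some open region, however small the region and however weak the variation, then \emph{every} smooth mass-independent carrier is blind to this variation.

Results 1 and 2 extend the construction of [1] from flat to curved spacetime and find the exact limit of that extension. Result 3 shows that no other choice of states or observables removes the need for a restriction on the gravitational field. We take them up in turn, each with its precise statement.

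\medskip

Let $t=\pm\xi\sinh\tau$, $z=\pm\xi\cosh\tau$, $\xi>0$, coordinatize Rindler Sectors $I$ and $II$. We leave $II$ flat and give $I$ the metric
\begin{equation}
ds^2=W(\tau,\xi)\,(-\xi^2d\tau^2+d\xi^2)+dx^2+dy^2 . \label{metric}
\end{equation}
A \emph{conformal disturbance} is a smooth $W>0$ such that $\ln W$ and $\partial_\tau\ln W$ are bounded and, for some $T$, $W=1$ whenever $|\tau|\ge T$. It need not be small. We call it \emph{self-similar} if $W=W(\tau)$. Separation of $x$ and $y$ turns Eq.(\ref{kg}) into
\begin{equation}
\psi_{\tau\tau}-\psi_{\rho\rho}+\Lambda\psi=0,\qquad
\rho=\ln\xi,\quad \Lambda=k^2\xi^2W, \label{wave}
\end{equation}
with $k=(k_x^2+k_y^2+m^2)^{1/2}>0$. As in [1], mass independence means independence of $k$.

Before and after the disturbance a wave has the spinor representation
\[
\begin{pmatrix}\psi_I\\ \psi_{II}\end{pmatrix}
=\int_{-\infty}^\infty\begin{pmatrix}a_\omega\\ b^*_\omega\end{pmatrix}
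K_{i\omega}(k\xi)\,e^{-i\omega\tau}\,\frac{d\omega}{\pi},
\]
where a normalization factor common to both components has been absorbed. The Stokes vector of [1,2] depends only on the ratio $\zeta=a_\omega/b^*_\omega$:
\begin{equation}
\vec s=\frac{1}{|\zeta|^2-1}\Bigl(\operatorname{Re}\zeta,\;-\operatorname{Im}\zeta,\;\frac{|\zeta|^2+1}{2}\Bigr),
\qquad \zeta=\frac{s_1-is_2}{s_3-\frac12}. \label{stokes}
\end{equation}
For $|\zeta|=1$ this vector lies at infinity, in a direction which still records $\zeta$. We therefore identify the vector field with the function $\zeta$.

The plane wave of rapidity $\theta$, which in $I$ is $e^{-ik\xi\sinh(\tau-\theta)}$, has the spinor $e^{i\omega\theta}(e^{\pi\omega/2},e^{-\pi\omega/2})$ [2]. Thus $\zeta=e^{\pi\omega}$ in flat spacetime. For $\omega>0$, Eq.(\ref{stokes}) is then Gerlach's vector $(\sqrt{N(N+1)},0,\frac12+N)$ with $N=(e^{2\pi\omega}-1)^{-1}$.

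Let $\psi_\theta$ be the solution of Eq.(\ref{wave}) which equals this plane wave for $\tau\le-T$. The disturbance does not touch $b^*_\omega$. The other amplitude is the Klein-Gordon product
\[
a_\omega=\frac{i\sinh\pi\omega}{\pi}\int(\phi\,\psi_\tau-\phi_\tau\psi)\,d\rho,
\qquad \phi=K_{i\omega}(k\xi)e^{i\omega\tau},
\]
whose change is given by Green's identity. The outgoing vector field is therefore
\begin{align}
\zeta_k[W](\omega,\theta)&=e^{\pi\omega}-\frac{i}{\pi}\sinh(\pi\omega)\,e^{\pi\omega/2-i\omega\theta}J(\omega,\theta), \label{zeta}\\
J(\omega,\theta)&=k^2\iint(W-1)\,\psi_\theta\,K_{i\omega}(k\xi)e^{i\omega\tau}\,\xi\,d\xi\,d\tau . \label{J}
\end{align}

The last integral converges absolutely, so that these two equations may serve as the definition of the imprint. Indeed, the density $e=|\psi_\tau|^2+|\psi_\rho|^2+(1+\Lambda)|\psi|^2$ obeys
\[
\partial_\tau e-\partial_\rho\bigl(2\operatorname{Re}\psi^*_\tau\psi_\rho\bigr)
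=\Lambda_\tau|\psi|^2+2\operatorname{Re}\psi^*\psi_\tau\le\text{const}\cdot e .
\]
Integrate this for $\psi=\psi_\theta$ over a characteristic trapezoid based on $\tau=-T$. For $|\tau|\le T$, the integral of $e$ over a unit interval around $\rho$ is then at most $\text{const}\,(1+\xi^2)$. By Sobolev's inequality $|\psi_\theta|\le\text{const}\,(1+\xi)$, while $|K_{i\omega}|\le K_0$ decays exponentially.

\medskip

Result 1 is contained in the following statement.

\begin{quote}\emph{For two conformal disturbances $W,\tilde W$ and any $k,\tilde k>0$, the fields $\zeta_k[W]$ and $\zeta_{\tilde k}[\tilde W]$ coincide for all real $\omega$ and $\theta$ if and only if}
\begin{equation}
W(\tau,\xi/k)=\tilde W(\tau,\xi/\tilde k)\quad\text{\emph{for all }}\tau,\xi . \label{crit}
\end{equation}
\end{quote}

The use of $k\xi$ as the radial variable in Eqs.(\ref{wave}) and (\ref{J}) gives
\begin{equation}
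\zeta_k[W]=\zeta_1[W(\tau,\xi/k)] . \label{scale}
\end{equation}
Hence Eq.(\ref{crit}) is sufficient. To prove it necessary we may take $k=\tilde k=1$ and a common $T$, and we must show that $W=\tilde W$. This takes three steps.

The first step concerns one fixed $\theta$. We claim that \emph{if $\zeta=\tilde\zeta$ for all $\omega$, then $\psi_\theta=\tilde\psi_\theta$ for $\tau\ge T$.} The difference of the two waves vanishes for $\tau\le-T$ and satisfies
\[
(\partial_t^2-\partial_z^2+1)(\psi_\theta-\tilde\psi_\theta)=f,\qquad
f=(\tilde W-1)\tilde\psi_\theta-(W-1)\psi_\theta .
\]
The source is supported in $|\tau|\le T$ and is $O(1+\xi)$. Put $U=\xi e^{-\tau}$, $V=\xi e^{\tau}$, $d\sigma=\xi\,d\xi\,d\tau$, and insert
\[
K_{i\omega}(\xi)e^{i\omega\tau}=\tfrac12\int_{-\infty}^\infty e^{-\xi\cosh(\tau-\beta)}e^{i\omega\beta}d\beta
\]
into $J-\tilde J=0$. Uniqueness of the Fourier transform in $\beta$ yields, with $s=e^{-\beta}/2$,
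\begin{equation}
\int f\,e^{-sV-U/4s}\,d\sigma=0\qquad\text{for all }s>0 . \label{lap}
\end{equation}
Now let $\mathcal J=J_0\bigl(\sqrt{(U-U_0)(V_0-V)}\bigr)$, where $J_0$ is the Bessel function. For fixed $U_0>0$, the integral $\int_{V<V_0}f\mathcal J\,d\sigma$ is a continuous function of $V_0$, bounded by a polynomial times $e^{\sqrt{U_0V_0}}$. Since
\[
\int_V^\infty e^{-sV_0}\mathcal J\,dV_0=s^{-1}e^{-sV-(U-U_0)/4s},
\]
its Laplace transform vanishes by Eq.(\ref{lap}). Equation (\ref{lap}) is symmetric under $U\leftrightarrow V$, $s\leftrightarrow1/4s$. Consequently
\[
\int_{V<V_0}f\mathcal J\,d\sigma=0=\int_{U<U_0}f\mathcal J\,d\sigma .
\]
The difference of these two integrals is the integral over the past cone of the event $(U_0,V_0)$ minus that over its future cone. If the event has $\tau\ge T$, then $f$ vanishes in the future cone. In the past cone $\mathcal J/2$ is the retarded Green's function. Thus $\psi_\theta-\tilde\psi_\theta$ vanishes at that event, as claimed.

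The second step passes from plane waves to all waves. Let $\psi$ and $\tilde\psi$ be smooth solutions for $W$ and $\tilde W$ which agree for $\tau\le-T$. By Riemann's formula, their difference at a given event with $\tau\ge T$ has the form $\langle d_0,\psi\rangle+\langle d_1,\xi^{-1}\psi_\tau\rangle$. Here $d_0,d_1$ are distributions of compact support on the half line $\tau=-T$, $\xi>0$. This expression vanishes for the plane waves and, Eq.(\ref{wave}) being real, for their complex conjugates. The data of these waves are
\[
(\psi,\xi^{-1}\psi_\tau)=e^{i\kappa\xi}\bigl(1,\mp i\sqrt{\kappa^2+1}\bigr),\qquad-\infty<\kappa<\infty .
\]
Hence the Fourier transforms of $d_0$ and $d_1$ vanish. It follows that \emph{any two solutions which agree for $\tau\le-T$ also agree for $\tau\ge T$.}

The third step recovers $W$. Uniqueness theorems of this kind go back to Nizhnik [7], and higher-dimensional ones are found in [8]. Our $\Lambda-\tilde\Lambda$ may be unbounded, so we give a direct proof. Fix an event $\mathcal P=(\tau_0,\rho_0)$ with $|\tau_0|<T$. Let $\psi$ have smooth data of compact support on $\tau=\tau_0$, and let $\tilde\psi$ be the solution for $\tilde W$ which agrees with it for $|\tau|\ge T$.

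Suppose first that the data are supported in $\rho>\rho_0$. Then $\psi$ vanishes in the wedge $|\tau-\tau_0|\le\rho_0-\rho$. For sufficiently negative $\rho_1$, the solution $\tilde\psi$ vanishes in the part $\rho\le\rho_1$ of this wedge: for $|\tau|\ge T$ because it equals $\psi$, and for $|\tau|\le T$ by the finite speed of propagation. But Eq.(\ref{wave}) is also hyperbolic with $\rho$ in the role of time. Evolving from $\rho_1$ to $\rho_0$, we obtain $\tilde\psi(\mathcal P)=0=\psi(\mathcal P)$. The mirror argument applies to data supported in $\rho<\rho_0$. Thus $\tilde\psi(\mathcal P)-\psi(\mathcal P)$ is a linear functional of the data which vanishes whenever they vanish near $\rho_0$.

On the other hand, by Duhamel's formula this functional is the integral of $(\Lambda-\tilde\Lambda)\psi$ against a bounded Riemann function, taken over the past cone of $\mathcal P$ cut off at $\tau=-T$. By Riemann's formula for $\psi$, it is therefore bounded by a constant times the $L^1$ norm of the data. Cutting the data off to smaller and smaller neighborhoods of $\rho_0$ does not change the functional, but makes this norm tend to zero. Hence $\tilde\psi(\mathcal P)=\psi(\mathcal P)$ for all data. Since $\mathcal P$ was arbitrary, $\tilde\psi=\psi$ everywhere, and subtraction of the two wave equations gives $(W-\tilde W)\psi=0$. We may choose $\psi$ nonzero at any given event. Therefore $W=\tilde W$, which proves the statement.

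Result 1 now follows by specializing Eq.(\ref{crit}). For $k=\tilde k$ it says that the imprints determine the disturbance. For $W=\tilde W$ it says that two species receive the same imprints precisely when
\[
W(\tau,\lambda\xi)=W(\tau,\xi),\qquad\lambda=k/\tilde k .
\]
If this holds for all $k,\tilde k$ in an interval, then $\partial_\xi W=0$, and conversely. If it holds for just one pair $k\neq\tilde k$, and $W\to1$ as $\xi\to0$ or as $\xi\to\infty$, then iteration gives $W\equiv1$. Thus \emph{every nontrivial localized conformal disturbance distinguishes every two values of $k$.}

The self-similar disturbances are not flat spacetime in disguise. Their scalar curvature is $(\ln W)''/(\xi^2W)$, which vanishes identically only for $W\equiv1$. It is smooth throughout Sector $I$, although it diverges toward the bifurcation event $\xi=0$.

\medskip

Result 2 says that on these spacetimes a single wave does the work of the whole family.

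\begin{quote}\emph{Let $W$ and $\tilde W$ be self-similar. If $\zeta_k[W](\omega,\theta)=\zeta_{\tilde k}[\tilde W](\omega,\theta)$ for all $\omega$, for one rapidity $\theta$, and for some $k,\tilde k>0$, then $W=\tilde W$.}
\end{quote}

By Eq.(\ref{scale}) we may put $k=\tilde k=1$. By shifting $\tau$ and enlarging $T$ we may put $\theta=0$. The first step above shows that the two outgoing waves coincide. We shall Fourier transform them in $\xi$. This turns the plane wave into a sharp front, which leaves a reflected wave behind it whenever $W$ changes. The reflections can then be undone by layer stripping, an idea borrowed from one-dimensional seismology [9].

Let $\eta$ be the variable conjugate to $\xi$, and put
\[
c(\tau,\eta)=\sqrt{\eta^2+W(\tau)},\qquad q=\frac{c_\tau}{2c}=\frac{W'}{4c^2}.
\]
Define the front $Y(\tau)$ and its height $\alpha(\tau)>0$ by
\[
Y'=c(\tau,Y),\qquad\alpha'=-q(\tau,Y)\,\alpha,
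\]
with $Y=\sinh\tau$ and $\alpha=1$ for $\tau\le-T$. In the region $\eta\le Y(\tau)$ let $\Psi$ solve
\begin{equation}
\Psi_{\tau\tau}=(c\,\partial_\eta)^2\Psi,\qquad
\Psi(\tau,Y(\tau))=\alpha(\tau),\qquad\Psi=1\ \text{ for }\tau\le-T . \label{goursat}
\end{equation}
The characteristics $d\eta/d\tau=\pm c$ exist for all $\tau$ because $c$ grows linearly, and the front is one of them. Equation (\ref{goursat}) is thus solved by the smooth solution of a Goursat problem, with the value $1$ prescribed on the left-moving characteristic from an early point of the front. This solution equals $1$ to the left of the left-moving characteristic through $(-T,Y(-T))$.

Set $P=\Psi_\tau+c\Psi_\eta$ and $Q=\Psi_\tau-c\Psi_\eta$. On the front, $P=\alpha'$. Let $H$ and $\delta$ denote the step function and the delta function of $Y-\eta$. From
\[
\partial_\tau^2-(c\,\partial_\eta)^2=(\partial_\tau-c\,\partial_\eta)(\partial_\tau+c\,\partial_\eta)-c_\tau\partial_\eta
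\]
and $(\partial_\tau+c\,\partial_\eta)H=0$ one finds
\[
\bigl[\partial_\tau^2-(c\,\partial_\eta)^2\bigr](\Psi H)=(2cP+c_\tau\Psi)\,\delta=2c\,(\alpha'+q\alpha)\,\delta=0 .
\]
The distribution $\Phi=-\partial_\eta(\Psi H)$, which has compact support in $\eta$, therefore satisfies
\[
\Phi_{\tau\tau}=\partial_\eta\bigl(\eta\,\partial_\eta(\eta\Phi)\bigr)+W\Phi_{\eta\eta}.
\]
For $\tau\le-T$ it is a unit point mass at $\eta=\sinh\tau$. Its transform $\int e^{-i\xi\eta}\Phi\,d\eta$ consequently solves Eq.(\ref{wave}) and starts as $e^{-i\xi\sinh\tau}$. It is the wave $\psi_0$. This transform is entire in $\xi$, so the outgoing wave on $\xi>0$ determines $\Phi$, and hence $\Psi H$, for $\tau\ge T$. The position and height of the jump of $\Psi H$ are $Y$ and $\alpha$. We conclude that $W,Y,\alpha,P,Q$ agree at $\tau=T$ for the two disturbances.

These five quantities obey a closed system. With $r=\eta-Y(\tau)\le0$ as the spatial coordinate and $c_0=\sqrt{Y^2+W}$, it reads
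\begin{gather}
P_\tau-(c+c_0)P_r=q\,(P-Q),\qquad Q_\tau+(c-c_0)Q_r=-q\,(P-Q), \label{transport}\\
Y'=c_0,\qquad\alpha'=P|_{r=0},\qquad W'=-4c_0^2\,\alpha^{-1}P|_{r=0}. \label{ode}
\end{gather}
For $|\tau|\le T$ and for both disturbances, $P$ and $Q$ are smooth and supported in a fixed interval $-r_0\le r\le0$, while $W$ and $\alpha$ are bounded away from zero. Let $\Delta$ denote the difference between the two disturbances at equal $(\tau,r)$, and put
\[
E(\tau)=|\Delta W|+|\Delta Y|+|\Delta\alpha|+\sup_r|\Delta P|+\sup_r|\Delta Q| .
\]
By Eq.(\ref{ode}), $\Delta W'$, $\Delta Y'$ and $\Delta\alpha'$ are $O(E)$. Hence so are $\Delta c$, $\Delta c_0$ and $\Delta q$ on that interval. Subtraction of the first of Eqs.(\ref{transport}) gives
\[
\bigl[\partial_\tau-(c+c_0)\partial_r\bigr]\Delta P
=(\Delta c+\Delta c_0)\tilde P_r+q\,(\Delta P-\Delta Q)+(\tilde P-\tilde Q)\Delta q=O(E),
\]
and the second gives the corresponding estimate for $\Delta Q$. Toward the future, the characteristics of $P$ move to smaller $r$. Those of $Q$ cannot cross $r=0$, which is one of them. Both families therefore reach $\tau=T$ within $r\le0$. Integrating along them and using $E(T)=0$, we get
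\[
E(\tau)\le\text{const}\int_\tau^TE(\tau')\,d\tau' .
\]
Gronwall's inequality gives $E=0$, which proves Result 2. The proof is also a prescription, since Eqs.(\ref{transport}) and (\ref{ode}), integrated backward from $\tau=T$, produce $W$ from the outgoing wave.

\medskip

Result 3 addresses the possibility that some other carrier is mass independent for localized disturbances. We therefore give up the plane waves, the Rindler frames, and the special form (\ref{metric}).

Let $g_0$ be any smooth Lorentzian metric on $\mathbb R\times\Sigma$, $\dim\Sigma=n\ge1$, whose slices $t=\text{const}$ are spacelike Cauchy surfaces. Let $O$ be an open set with compact closure in $t_-<t<t_+$. Fix an integer $l\ge0$, and consider the metrics
\[
\mathcal G=\{g_0+h:\ h\in C_c^\infty(O),\ \|h\|_{C^l}<\epsilon\}.
\]
Here $h$ is a symmetric tensor field, and $\epsilon>0$ is any number so small that the metrics are Lorentzian and the slices remain spacelike Cauchy surfaces.

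Take two species $j=1,2$ with masses $m_j\ge0$. Each is prepared at $t=t_-$ with arbitrary smooth Cauchy data, which do not depend on $g$. The wave functions may take values in any Hilbert space, so that mixed states and repeated runs with different states are included. By causality, the outgoing data $u_j(t_+)$ differ from those for $g_0$ only on a fixed compact set. They thus lie in an affine space modelled on the smooth data supported in that set, and we give this space the $C^\infty$ topology.

A \emph{reading} is a real number $R_j(g)=F_j(u_j(t_+))$. We require that $F_j$ be defined near the outgoing data, and that its first and second directional derivatives exist and be jointly continuous in the point and the directions. Examples are expectation values which are continuous in some Sobolev norm, ratios of these with nonzero denominator, and the real and imaginary parts of $\zeta(\omega,\theta)$. A carrier with many components is treated one component at a time. Both the preparation and the function $F_j$ may depend on the species, so that any smooth correction for a known mass is permitted.

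\begin{quote}\emph{If $m_1\ne m_2$ and $R_1(g)=R_2(g)$ for every $g\in\mathcal G$, then $R_1$ and $R_2$ are constant on $\mathcal G$.}
\end{quote}

The proof compares gravitational pulses applied in different orders. It uses two devices of control theory, the vanishing of commutators along singular controls and the separation of systems by polynomials in a parameter [10].

Write $g=-\nu^2dt^2+\gamma_{ab}(dx^a+\beta^adt)(dx^b+\beta^bdt)$. Let $u$ consist of the wave functions and momentum densities of both species, and let $\mu$ multiply species $j$ by $m_j^2$. Then Eq.(\ref{kg}) becomes
\begin{equation}
\frac{du}{dt}=X(A,B,C,\beta)\,u,\qquad
X(a,b,c,v)\equiv\begin{pmatrix}v\cdot\partial&a\\ \partial\cdot b\,\partial-\mu c&\partial\cdot v\end{pmatrix}, \label{ham}
\end{equation}
where derivatives act on everything to their right, and
\[
A=\nu/\sqrt\gamma,\qquad B^{ab}=\nu\sqrt\gamma\,\gamma^{ab},\qquad C=\nu\sqrt\gamma .
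\]
These densities satisfy $\det B=AC^{n-1}$. Apart from positivity this is their only constraint, because $\nu=\sqrt{AC}$ and $\gamma^{ab}=B^{ab}/C$ recover the metric. The first variations of the generator in Eq.(\ref{ham}) are therefore exactly the operators $X(a,b,c,v)$ with $b$ symmetric and
\begin{equation}
\operatorname{tr}(B^{-1}b)=a/A+(n-1)\,c/C . \label{constraint}
\end{equation}
Let $\mathcal U(t,t')$ be the propagator. Solutions depend smoothly on parameters in the coefficients. A variation $h$ of the metric, which changes the generator by $X_h(t)$, thus changes the outgoing data by
\begin{equation}
\int\mathcal U(t_+,t)\,X_h(t)\,u(t)\,dt . \label{duhamel}
\end{equation}

Fix $g_*\in\mathcal G$ and a time $t_0$, and let $\Omega=\{x:(t_0,x)\in O\}$. Let $\mathcal G_*$ consist of those metrics in $\mathcal G$ which equal $g_*$ on the slice $t=t_0$. Let $\mathcal X$ be the space of operators $X(a,b,c,v)$ whose coefficients are smooth, have compact support in $\Omega$, and satisfy Eq.(\ref{constraint}) on this slice. Finally, let $\mathcal L$ be the real Lie algebra generated by $\mathcal X$. Put $F=F_1-F_2$, and define for $L\in\mathcal L$
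\[
I_L(g)=dF\,[\mathcal ULu],\qquad\mathcal U=\mathcal U(t_+,t_0),\quad u=u(t_0),
\]
with $dF$ evaluated at the outgoing data for $g$.

We first show that \emph{$I_L$ vanishes on $\mathcal G_*$ for every $L\in\mathcal L$.} Given $X\in\mathcal X$, choose a variation $h_0(x)$ of the metric which induces it on the slice. Form the pulses $h_\pm=\chi_\pm(t)h_0(x)$, where $\chi_\pm\ge0$ is smooth, has unit integral, and is supported in a short interval just after $(+)$ or just before $(-)$ $t_0$. If $g\in\mathcal G_*$, then $g+sh_\pm\in\mathcal G_*$ for small $s$. We always differentiate at $s=0$ first and shrink the intervals afterward, so that only metrics in $\mathcal G_*$ are used. The generator contains no time derivative of the metric. Hence $X_{h_\pm}(t)=\chi_\pm(t)X(t)$, where $X(t)$ is smooth and $X(t_0)=X$.

By hypothesis, $F$ vanishes on all outgoing data. Differentiation along either pulse gives, by Eq.(\ref{duhamel}) and in the limit, $I_X=0$ on $\mathcal G_*$. Now suppose that $I_L=0$ on $\mathcal G_*$ for some $L$. Differentiation of this identity along $h_+$ and along $h_-$ gives, respectively,
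\begin{align*}
d^2F\,[\mathcal UXu,\,\mathcal ULu]+dF\,[\mathcal UXLu]&=0,\\
d^2F\,[\mathcal UXu,\,\mathcal ULu]+dF\,[\mathcal ULXu]&=0 .
\end{align*}
Their difference is $I_{[X,L]}=0$. Since $\mathcal X$ and its repeated commutators with $\mathcal X$ span $\mathcal L$, the assertion follows by induction.

Next we show that \emph{$\Pi X\in\mathcal L$ for every $X\in\mathcal X$}, where
\[
\Pi=\frac{\mu^2-m_2^4}{m_1^4-m_2^4}
\]
is the projection onto species 1. In other words, commutators of gravitational pulses can act on one species and leave the other alone. Abbreviate
\[
G(b)=X(0,b,0,0),\qquad M(c)=X(0,0,c,0),\qquad D(v)=X(0,0,0,v).
\]
All coefficients are understood to have compact support in $\Omega$.

To begin with, every $M(c)$ lies in $\mathcal L$. For $n=1$ it already satisfies Eq.(\ref{constraint}). For $n\ge2$, the space $\mathcal X$ contains all $D(v)$, and it contains $G(b)$ whenever $b$ is trace-free, meaning that $\operatorname{tr}(B^{-1}b)=0$. The operator $D(v)$ is the Lie derivative $\pounds_v$ of the data. Thus for trace-free $b$
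\[
[D(v),G(b)]=G(\pounds_vb),\qquad
\operatorname{tr}(B^{-1}\pounds_vb)=-\operatorname{tr}\bigl((\pounds_vB^{-1})\,b\bigr).
\]
Given a point of $\Omega$, take $v$ to vanish there, with a derivative which is nonzero, $\gamma$-symmetric and trace-free. Near that point $\pounds_vB^{-1}$ has a nonzero trace-free part. Taking $b$ to be a function times this part, with indices raised, we can make $\operatorname{tr}(B^{-1}\pounds_vb)$ equal to any function supported near the point. Every symmetric $b'$ supported there is therefore such a $\pounds_vb$ plus a trace-free remainder. By a partition of unity, all $G(b')$ lie in $\mathcal L$. Since $G(b')+M(c)\in\mathcal X$ for $b'=(n-1)cB/(nC)$, it follows that $M(c)\in\mathcal L$.

The operator $X(a,aB/(nA),0,0)$ belongs to $\mathcal X$, and matrix multiplication gives
\[
\bigl[M(c),\,X(a,aB/(nA),0,0)\bigr]=\mu\begin{pmatrix}ac&0\\0&-ac\end{pmatrix}\equiv Z\in\mathcal L .
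\]
Let $X\in\mathcal X$ have $v=0$, so that it is off-diagonal, and choose the product $ac$ in $Z$ equal to $1$ near the support of $X$. Then
\[
[Z,[Z,X]]=4\mu^2X .
\]
Both $X$ and $\mu^2X$ lie in $\mathcal L$, and hence so does $\Pi X$.

There remain the operators $D(v)$. The variations of the lapse, $X_f=X(fA,fB,fC,0)$, satisfy Eq.(\ref{constraint}). They obey the commutation rule of normal deformations [11], which can be checked directly from Eq.(\ref{ham}):
\[
[X_f,X_{f'}]=D(v),\qquad v^a=AB^{ab}(f\,\partial_bf'-f'\partial_bf).
\]
Thus $\Pi D(v)=[\Pi X_f,X_{f'}]\in\mathcal L$ for these $v$. They span all vector fields of compact support. Indeed, let $\varphi$ be supported in a chart, and let $\chi=1$ near its support. The pairs $(f,f')=(\varphi,\chi x^b)$ and $(\varphi x^b,\chi)$ give one-forms $f\,df'-f'df$ whose difference is $2\varphi\,dx^b$. This completes the proof that $\Pi\mathcal X\subset\mathcal L$.

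The two assertions together give $I_{\Pi X}(g_*)=0$, that is,
\[
dF_1\,[\mathcal U(t_+,t_0)\,X\,u_1(t_0)]=0
\]
for every $t_0$ and every $X\in\mathcal X$. Take $X=X_h(t_0)$ and integrate over $t_0$. By Eq.(\ref{duhamel}), the derivative of $R_1$ at $g_*$ vanishes in every direction $h$. Since $g_*$ was arbitrary and $\mathcal G$ is convex, $R_1$ is constant, and so is $R_2=R_1$. This proves Result 3.

\medskip

The obstruction does not depend on exotic matter. If $g_0$ satisfies the dominant energy condition, strictly so on the closure of $O$, then every metric in $\mathcal G$ satisfies it once $l\ge2$ and $\epsilon$ is small. The result does depend on smooth states and smooth readings taken after the disturbance. It says nothing against the mass independence of sharp wave fronts or of the classical limit, and it does not cover families of metrics restricted by a symmetry or by the vacuum field equations.

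Equation (\ref{scale}) explains why the Planckian vector field of [1] is free of the mass: a change of $k$ is equivalent to a dilation about the bifurcation event, and flat spacetime is self-similar. Among the metrics (\ref{metric}), those which share this self-similarity are exactly the ones for which the carrier meets all three of Gerlach's requirements. For each of them, the imprint on a single wave determines the whole gravitational field.

\par\bigskip
\noindent\textbf{References}
\par
[1] U.H.Gerlach, ``Acceleration-induced carrier of the imprints of gravitation'', in T.Piran (ed.), {\it The Eighth Marcel Grossmann Meeting} (World Scientific, 1999) p.806; gr-qc/9910107.
\par
[2] U.H.Gerlach, {\it Phys. Rev.} D {\bf 57}, 4718 (1998). The plane wave spinor is his Eq.(11).
\par
[3] U.H.Gerlach, {\it Phys. Rev.} D {\bf 59}, 104009 (1999).
\par
[4] D.M.Greenberger, {\it Rev. Mod. Phys.} {\bf 55}, 875 (1983); S.Sonego, {\it Phys. Lett.} A {\bf 208}, 1 (1995); C.L\"ammerzahl, {\it Gen. Rel. Grav.} {\bf 28}, 1043 (1996).
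\par
[5] L.Seveso and M.G.A.Paris, arXiv:1612.07331; P.C.M.Flores and E.A.Galapon, arXiv:1808.02646; M.Visser, arXiv:1705.05493; V.A.Emelyanov, ``On free fall of quantum matter'', {\it Eur. Phys. J.} C {\bf 82} (2022).
\par
[6] C.J.Fewster, ``Endomorphisms and automorphisms of locally covariant quantum field theories'', arXiv:1201.3295.
\par
[7] L.P.Nizhnik, {\it Dokl. Akad. Nauk SSSR} {\bf 196}, 1016 (1971).
\par
[8] L.Oksanen, Rakesh, and M.Salo, arXiv:2409.18604 and arXiv:2608.13116.
\par
[9] K.P.Bube and R.Burridge, {\it SIAM Review} {\bf 25}, 497 (1983).
\par
[10] B.S.Goh, {\it SIAM J. Control} {\bf 4}, 716 (1966); J.-S.Li and N.Khaneja, {\it Phys. Rev.} A {\bf 73}, 030302 (2006).
\par
[11] C.Teitelboim, {\it Ann. Phys. (N.Y.)} {\bf 79}, 542 (1973).

\end{document}
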